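\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\pt{\partial_t}
\def\nc{\nabla\!\cdot\!}
\def\cn{\!\cdot\!\nabla}
\def\nm{\mathsf n}
\def\vv{\overline u}
\def\mR{\mathbf R}
\def\Lip{\mathrm{Lip}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[Low-Mach-number Euler equations in a bounded domain]{Low-Mach-number Euler equations in a bounded domain: sharp convergence rate and long-time existence for general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Euler equations; incompressible limit; solid wall; ill-prepared data; acoustic resonance; generic domain.}
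\subjclass{35Q31 (Primary) 35B25, 35L50, 35P05 (Secondary)}

\begin{abstract}
We study the barotropic Euler equations in a bounded domain with a solid wall, for initial data that carry acoustic waves of order one. We prove that in a generic domain the solution stays smooth, for small Mach number $\ep$, on every compact subinterval of the lifespan of the incompressible flow. In two dimensions its lifespan therefore tends to infinity, although the waves neither disperse nor dissipate. The acoustic part is strongly asymptotic to a free linear wave. In an arbitrary domain, the solution persists within the incompressible lifespan for a time determined by the acoustic data alone. In both cases, for $H^m$ data with $m>d/2+1$, the divergence-free part converges at rate $O(\ep)$ in $H^{m-1}$. Neither this rate nor this norm can be improved.
\end{abstract}
\maketitle

\section{Introduction}
Sound waves in an inviscid fluid enclosed by a solid wall do not decay. They interact with each other and with the vortical motion for all times, and they may steepen into shocks. This paper asks for how long, and how accurately, the incompressible approximation survives in their presence. Let $\ep\ll1$ be the Mach number, $1+\ep\rho$ the total density and $u$ the velocity. The barotropic Euler equations for $U=(\rho,u)$ are
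\be\label{Euler}
\left\{\begin{aligned}
\pt\rho+\nc(\rho u)+\frac{\nc u}{\ep}&=0,\\
\pt u+u\cn u+\frac{p'(1+\ep\rho)}{1+\ep\rho}\,\frac{\nabla\rho}{\ep}&=0,
\end{aligned}\right.
\ee
\be\label{BC}
u\cdot\nm\big|_{\pa\Omega}=0,\qquad\int_\Omega\rho\,dx=0 .
\ee
The pressure law $p$ is smooth with $p'(1)=1$. By a domain $\Omega\subset\mR^d$, $d=2$ or $3$, we mean a bounded connected open set with smooth boundary, and $\nm$ is its outward normal. A vector field $y$ is \emph{tangent} if $y\cdot\nm=0$ on $\pa\Omega$. Initial data in $H^m$ are \emph{compatible} if they satisfy \eqref{BC} and the derivatives $\pt^ku|_{t=0}$, $k<m$, computed from \eqref{Euler} are tangent. This condition involves $\ep$, so we allow the data to depend on $\ep$. Fixed data with compact support in $\Omega$ and $\int\rho_0=0$ are compatible for all small $\ep$.

Let $u=u^P+u^Q$ be the Helmholtz decomposition, with $u^P$ divergence-free and tangent and $u^Q$ a gradient. The acoustic part of the solution is $U^Q:=(\rho,u^Q)$, and the acoustic operator is $\cL U:=(\nc u,\nabla\rho)$. The frequencies $0<\lambda_1\le\lambda_2\le\cdots$ of $\cL$ are the square roots of the positive Neumann eigenvalues of $-\Delta$, counted with multiplicity. We call $\Omega$ \emph{non-resonant} if
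\be\label{NR}
\lambda_j<\lambda_{j+1}\quad\text{and}\quad\lambda_j+\lambda_k\ne\lambda_l\qquad\text{for all }j,k,l\ge1 .
\ee
No Diophantine condition is imposed. We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$.

\begin{theorem}\label{thm:main}
Let $m>d/2+1$ be an integer. Let $U_0^\ep=(\rho_0^\ep,u_0^\ep)$ be compatible data that are bounded in $H^m$ and converge in $L^2$ to $U_0=(\rho_0,u_0)$ as $\ep\to0$. Let $\vv\in C([0,T_E);H^m)$ be the maximal solution of
\be\label{inc}
\pt\vv+\vv\cn\vv+\nabla q=0,\quad\nc\vv=0,\quad\vv\cdot\nm\big|_{\pa\Omega}=0,\quad\vv(0)=u_0^P .
\ee
Put $A:=\limsup_{\ep\to0}\|(U_0^\ep)^Q\|_m$. There is $c_*=c_*(m,\Omega,p)>0$ with the following property. Suppose that $0<T<T_E$ and that
\[
\text{either}\quad\Omega\text{ is non-resonant,}\qquad\text{or}\quad AT<c_* .
\]
Then for all small $\ep$ the solution of \eqref{Euler}, \eqref{BC} exists on $[0,T]$, and $\|U(t)\|_m\le C$ there, with $C$ independent of $\ep$. Moreover:
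\begin{itemize}
\item (sharp convergence of the slow part)
\be\label{rate}
\max_{0\le t\le T}\|u^P(t)-\vv(t)\|_{m-1}\le C\big(\ep+\|(u_0^\ep)^P-u_0^P\|_{m-1}\big);
\ee
\item (asymptotics of the acoustic part) $\|\int_0^tU^Q\,dt'\|_m\le C\ep$ for $t\le T$, and if $\Omega$ is non-resonant, then
\be\label{acoustic}
\lim_{\ep\to0}\ \max_{0\le t\le T}\|U^Q(t)-e^{-t\cL/\ep}U_0^Q\|_s=0\qquad\text{for all }s<m .
\ee
\end{itemize}
In every domain, \eqref{rate} fails for some data if $\ep$ is replaced by $o(\ep)$, or if $m-1$ is replaced by any larger real number. Finally, non-resonant domains are generic: they form a dense $G_\delta$ set among the $C^\infty$ deformations of any given domain.
\end{theorem}
\begin{proof}
The convergence statements come from Theorems \ref{thm:slow} and \ref{thm:fast}, which assume an $H^m$ bound. They are combined with the \emph{a priori} estimates of Theorem \ref{thm:apriori} at the end of Section \ref{sec:apriori}. Sharpness is Proposition \ref{prop:sharp}, and genericity is Theorem \ref{thm:generic}.
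\end{proof}

If $d=2$, or if $u_0^P=0$, then $T_E=\infty$. In a generic domain the compressible lifespan then tends to infinity, whatever the size of the data. In unscaled variables, a disturbance $\ep U_0$ of the rest state stays smooth for a time much longer than $1/\ep$. If $T_E<\infty$, no uniform $H^m$ bound can hold up to $T_E$ (Remark \ref{rem:time}), so the range $T<T_E$ is optimal.

For well-prepared data the incompressible limit goes back to Ebin \cite{Ebin}, Klainerman and Majda \cite{KM} and Schochet \cite{Sch86}, and Cheng \cite{Ch14} proved $O(\ep^2)$ accuracy of $u^P$. For general data in unbounded domains the acoustic waves disperse (Ukai \cite{Ukai}, Isozaki \cite{Iso}), and dispersion also yields long lifespans; see for instance Hmidi and Sulaiman \cite{HS}. On a torus the waves persist and are described by a filtered limit system (Schochet \cite{Sch94}, Gallagher \cite{Gal}). That system has resonant triads for every choice of periods, and plane waves break in time $O(1)$ when $p''(1)\ne-2$ (Lax \cite{Lax}).

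For general data in a bounded domain, existence on a short time interval independent of $\ep$ is due to Secchi \cite{Sec}, who also passed to the limit; see Alazard \cite{Ala} for uniform existence of non-isentropic flows. The closest result to ours is Theorem 1.1 of Cheng \cite{Ch10}; see also \cite{Ch12}. It assumes $m>d/2+4$ and gives an $O(\ep)$ rate for $u^P$ in $H^{m-3}$, together with weak* convergence of $U^Q$, for a time of order $1/\|U_0\|_m$. Theorem \ref{thm:main} lowers the regularity assumption by three derivatives, gains two derivatives in the error and extends the time interval. In generic domains it also identifies the acoustic part in strong norms. We know of no earlier long-time result for \eqref{Euler}, \eqref{BC} with acoustic waves of order one. We do not obtain a rate in \eqref{acoustic}, and we do not decide whether \eqref{NR} holds for a specific domain such as the disc.

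The proof has three main ingredients. First, where \cite{Ch10} integrates the fast-slow interaction by parts in time, we remove it by a change of variables that follows the acoustic displacement (Lemma \ref{lem:pull}). This is in the spirit of the Lagrangian mean of Andrews and McIntyre \cite{AM}, and it costs only one derivative. Second, we prove an $H^m$ estimate for $U^Q$ in which $u^P$ does not appear at leading order. It uses a corrected energy (Lemma \ref{lem:energy}) modelled on the acoustic energy in a moving medium of Cantrell and Hart \cite{CH}. A related cancellation is known for the limit system on the torus \cite{Mas}. Under \eqref{NR}, the filtering method of \cite{Sch94} then controls the Lipschitz norm of $U^Q$. Third, we show by two shape differentiations that \eqref{NR} is generic.

Generic non-resonance has been used before, for rotating fluids by Babin, Mahalov and Nicolaenko \cite{BMN} and for time-periodic sound waves in one dimension by Temple and Young \cite{TY}. Generic simplicity of the Neumann spectrum is known, and testing a shape derivative at high frequency is an idea of Henry; see \cite{Hen} for both. Generic non-resonance of Dirichlet eigenvalues was proved by Privat and Sigalotti \cite{PS} with a different argument.

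Section \ref{sec:ell} collects the linear tools. Section \ref{sec:nonlinear} proves the convergence results for solutions that are assumed bounded in $H^m$. Section \ref{sec:apriori} supplies that bound. Section \ref{sec:generic}, which is independent of the others, treats genericity.

We write $\|\cdot\|_\Lip$ for the $W^{1,\infty}$ norm and use freely the standard inequalities
\begin{align}
\label{prod}\|fh\|_l&\le C\|f\|_a\|h\|_b,&&0\le l\le\min(a,b),\quad a+b-l>d/2,\\
\label{moser}\big\||\pa^\alpha f|\,|\pa^\beta f|\big\|_0&\le C\|f\|_\Lip\|f\|_m,&&|\alpha|,|\beta|\ge1,\quad|\alpha|+|\beta|\le m+1 .
\end{align}
By interpolation, a family that is bounded in $H^m$ and tends to zero in $L^2$ tends to zero in $H^s$ for $s<m$, and hence in $W^{1,\infty}$.

We also rely on two existence results. Fix $E>0$ so small that $\|\ep\rho\|_m\le E$ confines $1+\ep\rho$ to a compact interval in $(0,\infty)$ on which $p'>0$. For fixed $\ep$, compatible $H^m$ data with $\|\ep\rho_0\|_m\le E$ have a unique local solution in $\bigcap_{j=0}^mC^j([0,T];H^{m-j})$. It can be continued as long as its $H^m$ norm stays bounded and $\|\ep\rho\|_m\le E$ \cite{Sch86}. Problem \eqref{inc} has a unique maximal $H^m$ solution, whose norm is unbounded if $T_E<\infty$ \cite{BB,Tem}, and $T_E=\infty$ when $d=2$ \cite{Kato}.

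Constants $C$ depend only on $m,\Omega,p$ unless stated otherwise. Constants $C_M$ may also depend on a bound $M$, and $O_k(\ep)$ denotes a quantity whose $H^k$ norm is at most $C_M\ep$ at each time.

\section{Helmholtz Decomposition and Acoustic Modes}\label{sec:ell}
Let $\cQ$ be the $L^2$-orthogonal projection of vector fields onto $\nabla H^1(\Omega)$, and let $\cP=I-\cQ$. Both are bounded on every $H^k$, by regularity for the Neumann problem. For a pair $Y=(r,y)$ we set $\cQ Y:=(r-|\Omega|^{-1}\int r,\ \cQ y)$. Superscripts $P,Q$ denote these projections.

With $(Dy)_{ik}=\pa_ky_i$, the vorticity is the matrix $\cK y:=Dy-(Dy)^T$. Thus $\cK y=\cK y^P$ and
\be\label{lamb}
y\cn y=(\cK y)y+\tfrac12\nabla|y|^2 .
\ee
For tangent $y$ and $k\ge1$ we have the elliptic estimate \cite{BB}
\be\label{divcurl}
\|y\|_k\le C\big(\|\nc y\|_{k-1}+\|\cK y\|_{k-1}+\|y\|_0\big).
\ee
The first proposition is contained in \cite[Section 2]{Ch10}.

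\begin{proposition}\label{prop:ell}
Let $Y=(r,y)\in H^k$, $k\ge1$, with $y$ tangent. Then $\cL Y=\cL\cQ Y=\cQ\cL Y$ and $\|\cQ Y\|_k\le C\|\cL Y\|_{k-1}$.
\end{proposition}
\begin{proof}
The identities hold because $\nc y^P=0$ and $\int\nc y=0$. The field $y^Q=\nabla\varphi$ is tangent. Taking $\int\varphi=0$, we get $\|y^Q\|_0^2=-\int\varphi\,\nc y\le C\|y^Q\|_0\|\nc y\|_0$. Now apply \eqref{divcurl} to $y^Q$ and the Poincar\'e inequality to $r$.
\end{proof}

\begin{proposition}\label{prop:comm}
If $b\in C^1(\overline\Omega)$ is tangent and $y\in H^1$, then
\[\|\cQ(b\cn y)-b\cn y^Q\|_0\le C\|b\|_\Lip\|y\|_0 .\]
\end{proposition}
\begin{proof}
The difference equals $\cQ(b\cn y^P)-\cP(b\cn y^Q)$. For a gradient $z\in H^1$ we have $b\cn z=\nabla(b\cdot z)-(Db)^Tz$, so $\|\cP(b\cn z)\|_0\le C\|b\|_\Lip\|z\|_0$. This bounds the second term. It bounds the first by duality, since for smooth gradients $z$
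\[\langle b\cn y^P,z\rangle=-\langle y^P,\cP(b\cn z)\rangle-\langle(\nc b)y^P,z\rangle .\qedhere\]
\end{proof}

We next record two facts about transport by a tangent field $b$, with $b$ and $Db$ continuous on $[0,T]\times\overline\Omega$. If $\pt y+\cP((\cK y)b)=\cP f$, then $\zeta=\cK y$ solves
\be\label{vort}
\pt\zeta+b\cn\zeta+\zeta\,Db+(Db)^T\zeta=\cK f .
\ee
If $\varphi\in C([0,T];L^2)$ solves $\pt\varphi+b\cn\varphi=h\in L^1(0,T;L^2)$ in distributions, then integration along the flow of $b$, which preserves $\Omega$, gives
\be\label{transport}
\|\varphi(t)\|_0\le\|\varphi(0)\|_0+\int_0^t\big(\|h\|_0+C\|b\|_\Lip\|\varphi\|_0\big)\,dt' .
\ee

Now let $\phi_j$, $j\ge1$, be real orthonormal Neumann eigenfunctions with $-\Delta\phi_j=\lambda_j^2\phi_j$. Put $\phi_{-j}=\phi_j$, $\lambda_{-j}=-\lambda_j$ and
\[
e_j:=\frac1{\sqrt2}\Big(\phi_j,\ \frac{\nabla\phi_j}{i\lambda_j}\Big),\qquad\text{so that}\quad\cL e_j=i\lambda_je_j\quad(j\ne0).
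\]
These pairs form an orthonormal basis of the complexified range of $\cQ$. The unitary group $e^{-\tau\cL}$ acts on that range by $e_j\mapsto e^{-i\lambda_j\tau}e_j$. Let $\Pi_N$ be the orthogonal projection onto the modes $|j|\le N$. If $Y\in H^1$ has tangent velocity, integration by parts gives $\langle\cL Y,e_j\rangle=i\lambda_j\langle Y,e_j\rangle$. Hence $\cL\Pi_NY=\Pi_N\cL Y$ and, using Proposition \ref{prop:ell},
\be\label{tail}
\|\cQ Y-\Pi_NY\|_0\le C\lambda_N^{-1}\|Y\|_1,\qquad\|\Pi_NY\|_1\le C\|Y\|_1 .
\ee

\begin{proposition}\label{prop:group}
Let $Y\in H^m$, and suppose that $\cL^kY$ has tangent velocity for $0\le k<m$. Then $\|e^{-\tau\cL}Y^Q\|_m\le C\|Y\|_m$ for all $\tau\in\mR$.
\end{proposition}
\begin{proof}
Applying Proposition \ref{prop:ell} $m$ times gives
\[\|e^{-\tau\cL}\Pi_NY\|_m\le C\|\cL^me^{-\tau\cL}\Pi_NY\|_0=C\|\Pi_N\cL^mY\|_0\le C\|Y\|_m .\]
Let $N\to\infty$.
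\end{proof}

\section{Nonlinear Interactions and Sharp Convergence}\label{sec:nonlinear}
In this section $U$ is a solution of \eqref{Euler}, \eqref{BC} such that
\be\label{H}
U\in\bigcap_{j=0}^mC^j([0,T];H^{m-j}),\qquad\max_{[0,T]}\|U\|_m\le M,\qquad\ep\le\min(1,E/M).
\ee
The pressure term in \eqref{Euler} is a gradient. So \eqref{lamb} gives
\be\label{slow}
\pt u^P+\cP\big((\cK u^P)u\big)=0,\qquad\pt\vv+\cP\big((\cK\vv)\vv\big)=0 ,
\ee
and in particular $\|\pt u^P\|_{m-1}\le C_M$. Taylor expansion of the pressure term gives
\be\label{quad}
\pt U+\ep^{-1}\cL U+B(U,U)=O_{m-1}(\ep),
\ee
where $B(U_1,U_2):=\big(\nc(\rho_1u_2),\ u_1\cn u_2+(p''(1)-1)\rho_1\nabla\rho_2\big)$.

\begin{theorem}\label{thm:slow}
Let $\Omega$ be any domain and assume \eqref{H}. Let $\vv\in C([0,T];H^m)$ be any incompressible Euler flow in $\Omega$ with $\|\vv\|_m\le M$. Then for $t\le T$
\begin{gather*}
\|u^P(t)-\vv(t)\|_{m-1}\le C_Me^{C_Mt}\big(\ep+\|u^P(0)-\vv(0)\|_{m-1}\big),\\
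\Big\|\int_0^tU^Q\,dt'\Big\|_m\le C_M(1+t)\ep .
\end{gather*}
\end{theorem}

The two equations in \eqref{slow} differ in that the first is transported by $u$ rather than by $u^P$. The next lemma corrects the transporting field and keeps the form of the equation.

\begin{lemma}\label{lem:pull}
Under \eqref{H} there are vector fields $\alpha$ and $b$, with $b$ tangent and $\|\alpha\|_m+\|b\|_m\le C_M$, such that
\[
\alpha=u+O_{m-1}(\ep),\qquad b=u^P+O_{m-1}(\ep),\qquad\pt\alpha^P+\cP\big((\cK\alpha)b\big)=0 .
\]
\end{lemma}
\begin{proof}
Let $\xi=\nabla\varphi$, where $-\Delta\varphi=\rho$ and $\pa_\nm\varphi=0$. Then $\xi$ is tangent, it belongs to $C([0,T];H^{m+1})\cap C^1([0,T];H^m)$, and $\|\xi\|_{m+1}\le CM$. The continuity equation gives
\be\label{xi}
\ep\pt\xi=\cQ(u+\ep\rho u)=u^Q+O_m(\ep).
\ee
For each fixed $t$, let $\Psi^\theta$, $0\le\theta\le1$, be the flow of $\ep\xi(t,\cdot)$:
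\[\pa_\theta\Psi^\theta=\ep\,\xi(t,\Psi^\theta),\qquad\Psi^0=\mathrm{id}.\]
We use the standard properties of the flow of a tangent $H^{m+1}$ field \cite{EM,BB}. Each $\Psi^\theta$ is a diffeomorphism of $\overline\Omega$. The norms $\|\Psi^\theta\|_{m+1}$ and $\|(D\Psi^\theta)^{-1}\|_m$, and the norm of $f\mapsto f\circ\Psi^\theta$ on $H^k$ for $k\le m+1$, are bounded in terms of the $H^{m+1}$ norm of the field. The differential equation then gives $\Psi^\theta=\mathrm{id}+O_{m+1}(\ep)$, and so $(D\Psi^\theta)^{\pm1}=I+O_m(\ep)$. It also gives
\be\label{comp}
\|f\circ\Psi^\theta-f\|_{m-1}\le\ep\int_0^\theta\|(\xi\cn f)\circ\Psi^{\theta'}\|_{m-1}\,d\theta'\le C_M\ep\|f\|_m .
\ee

Since $\xi$ and $D\xi$ are $C^1$ in $(t,x)$, so are $\Psi^\theta$ and $D\Psi^\theta$, and
\[
\pt\Psi^\theta=\int_0^\theta\Big[(\ep\pt\xi)\circ\Psi^{\theta'}+\ep(D\xi\circ\Psi^{\theta'})\,\pt\Psi^{\theta'}\Big]d\theta' .
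\]
By \eqref{xi} and Gronwall's inequality in the algebra $H^m$, we have $\|\pt\Psi^\theta\|_m\le C_M$. Write $\Psi=\Psi^1$. The same formula, with \eqref{xi} and \eqref{comp}, shows that $\pt\Psi=u^Q+O_{m-1}(\ep)$.

Define
\[
\alpha:=(D\Psi)^T(u\circ\Psi),\qquad b:=(D\Psi)^{-1}(u\circ\Psi-\pt\Psi).
\]
The asserted bounds follow from the above. For $x\in\pa\Omega$, both $u(\Psi(x))$ and $\pt\Psi(x)$ are tangent to $\pa\Omega$ at $\Psi(x)$, because $\Psi$ preserves the boundary at all times. Hence $b$ is tangent. Finally, the chain rule gives
\begin{align*}
\cK\alpha&=(D\Psi)^T\big((\cK u)\circ\Psi\big)D\Psi,\\
\pt\alpha&=\nabla\big(\pt\Psi\cdot(u\circ\Psi)\big)+(D\Psi)^T\big[(\pt u)\circ\Psi+((\cK u)\circ\Psi)\,\pt\Psi\big].
\end{align*}
Here $\pt u=-(\cK u)u-\nabla\beta$ for a scalar $\beta$, and $(D\Psi)^T(\nabla\beta\circ\Psi)=\nabla(\beta\circ\Psi)$. So $\pt\alpha+(\cK\alpha)b$ is a gradient.
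\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $\delta:=\alpha^P-\vv$. By Lemma \ref{lem:pull}, both $u^P-\vv$ and $b-\vv$ equal $\delta+O_{m-1}(\ep)$. By \eqref{slow},
\[
\pt\delta+\cP\big((\cK\delta)b\big)=\cP f,\qquad f:=-(\cK\vv)(b-\vv).
\]
Since $H^{m-1}$ is an algebra, $\|f\|_{m-1}\le C_M(\|\delta\|_{m-1}+\ep)$. The same bound follows for $\|\pt\delta\|_0$.

Apply $\pa^\gamma$, $|\gamma|\le m-2$, to equation \eqref{vort} for $\zeta=\cK\delta$. By \eqref{prod}, the commutator $[\pa^\gamma,b\cn]\zeta$ and the terms $\pa^\gamma(\zeta Db+(Db)^T\zeta)$ are bounded in $L^2$ by $C\|b\|_m\|\zeta\|_{m-2}$. So \eqref{transport} and \eqref{divcurl} yield
\[
\|\delta(t)\|_{m-1}\le C\|\delta(0)\|_{m-1}+C_M\int_0^t\big(\|\delta\|_{m-1}+\ep\big)\,dt' .
\]
Gronwall's inequality proves the first estimate. For the second, integrate \eqref{quad} to get $\|\cL\int_0^tU\|_{m-1}\le C_M(1+t)\ep$, and use Proposition \ref{prop:ell}.
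\end{proof}

We turn to the acoustic part. Under \eqref{NR} only one interaction fails to oscillate, and its coefficient turns out to be zero.

\begin{theorem}\label{thm:fast}
Let $\Omega$ be non-resonant, and fix $M$ and $T$. For each small $\ep$, let $U$ satisfy \eqref{H} on an interval $[0,T_\ep]\subset[0,T]$, and suppose that $U(0)\to U_0$ in $L^2$. Then
\[\lim_{\ep\to0}\ \max_{0\le t\le T_\ep}\|U^Q(t)-e^{-t\cL/\ep}U_0^Q\|_0=0 .\]
\end{theorem}
\begin{proof}
Put $a_j(t):=e^{i\lambda_jt/\ep}\langle U(t),e_j\rangle$. By \eqref{tail}, it suffices to show that $\max_t|a_j(t)-a_j(0)|\to0$ for each fixed $j$. From \eqref{quad},
\[
\dot a_j=-e^{i\lambda_jt/\ep}\langle B(U,U),e_j\rangle+O(\ep),\qquad\text{so}\quad|a_j|+|\dot a_j|\le C_M .
\]
For $H^1$ pairs with tangent velocities, integration by parts gives
\[|\langle B(U_1,U_2),e_j\rangle|\le C_j\min\big(\|U_1\|_0\|U_2\|_1,\ \|U_1\|_1\|U_2\|_0\big).\]
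By \eqref{tail} we may therefore replace $U$ in $B(U,U)$ by
\[U^P+\sum_{0<|k|\le N}a_ke^{-i\lambda_kt/\ep}e_k,\qquad U^P:=(0,u^P),\]
with an error in $\dot a_j$ of at most $C_{M,j}/\lambda_N$.

What remains is a finite sum of terms $e^{i\omega t/\ep}f(t)$, where $f$ and $\dot f$ are bounded uniformly in $\ep$. The frequency $\omega$ is $\lambda_j$ for the slow-slow term, $\lambda_j-\lambda_k$ for a fast-slow term, and $\lambda_j-\lambda_k-\lambda_l$ for a fast-fast term, with indices of either sign. If $\omega\ne0$, the time integral of the term is $O(\ep)$, by integration by parts.

By \eqref{NR}, $\omega=0$ only for the fast-slow term with $k=j$. With $v=u^P$ and $\phi=\phi_j$, this term is $-a_j$ times
\begin{multline*}
\langle B(U^P,e_j)+B(e_j,U^P),e_j\rangle\\
=\frac14\int v\cn\Big(\phi^2+\frac{|\nabla\phi|^2}{\lambda_j^2}\Big)+\frac1{2\lambda_j^2}\int(\nabla\phi\cn v)\cdot\nabla\phi .
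\end{multline*}
Since $\pa_\nm\phi=0$, the last integral equals $\frac12\int v\cn(\lambda_j^2\phi^2-|\nabla\phi|^2)$. Both integrals vanish because $v$ is orthogonal to gradients. Thus
\[\max_t|a_j(t)-a_j(0)|\le C_{M,j}T/\lambda_N+C_{M,j,N}(1+T)\ep .\]
Let $\ep\to0$ and then $N\to\infty$.
\end{proof}

We end the section by showing that Theorem \ref{thm:slow} is optimal.

\begin{proposition}\label{prop:sharp}
In every domain there is a compactly supported $U_0\in H^m$, independent of $\ep$, with the following property. On any interval $[0,T]$ on which the solutions are bounded in $H^m$ uniformly for small $\ep$, with $0<T<T_E$,
\[
\liminf_{\ep\to0}\frac1\ep\max_{[0,T]}\|u^P-\vv\|_0>0,\qquad
\lim_{\ep\to0}\frac1\ep\max_{[0,T]}\|u^P-\vv\|_s=\infty\quad(s>m-1).
\]
\end{proposition}
\begin{proof}
Take a ball $\mathsf B\Subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=x_1$ near $\overline{\mathsf B}$. Choose $\psi\in H^{m+1}$, supported in $\mathsf B$, such that $\pa_1^2\psi$ lies in no $H^s$ with $s>m-1$. Let $v_0=(\pa_2\psi,-\pa_1\psi)$, with third component zero if $d=3$, and let $U_0=(0,v_0+\nabla\chi)$.

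By finite speed of propagation there is $\tau_0>0$ such that $e^{-\tau\cL}U_0^Q=(0,\nabla x_1)$ on $\mathsf B$ for $0\le\tau\le\tau_0$. For $t\le\ep\tau_0$, Duhamel's formula for \eqref{quad} gives $U^Q=e^{-t\cL/\ep}U_0^Q+O_0(\ep)$. For such $t$, both $u^P$ and $\vv$ equal $v_0+O_{m-1}(\ep)$. So \eqref{slow} gives
\[
\pt(u^P-\vv)=-\cP\big((\cK v_0)\nabla x_1\big)+O_0(\ep)=-\pa_1v_0+O_0(\ep).
\]
Hence $\ep^{-1}(u^P-\vv)(\ep\tau_0)\to-\tau_0\pa_1v_0$ in $L^2$. The limit is nonzero and lies in no $H^s$ with $s>m-1$, so no subsequence is bounded in such a space.
\end{proof}

\section{Decoupled A Priori Estimates and the Lifespan}\label{sec:apriori}
The main point of the following theorem is that the growth rate of $U^Q$ depends neither on $u^P$ nor on $M$.

\begin{theorem}\label{thm:apriori}
Let $\Omega$ be any domain. There is $C_0=C_0(m,\Omega,p)\ge1$ such that, under \eqref{H} and with $K(t):=\|U^Q(t)\|_\Lip$,
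\begin{align}
\label{apQ}\|U^Q(t)\|_m&\le C_0\Big(\|U^Q(0)\|_m+C_M\sqrt{(1+T)\ep}\Big)\exp\Big(C_0\int_0^tK\,dt'\Big),\\
\label{apP}\|u^P(t)\|_m&\le C_0\|u^P(0)\|_m+C_0\int_0^t\|u\|_\Lip\|u\|_m\,dt' .
\end{align}
\end{theorem}

We first symmetrize the system. Put
\[
\sigma:=\frac1\ep\int_1^{1+\ep\rho}\frac{\sqrt{p'(z)}}{z}\,dz,\qquad c:=\sqrt{p'(1+\ep\rho)}=:1+\ep g .
\]
Then $V:=(\sigma,u)$ solves
\be\label{sym}
\pt V+\cA V=0,\qquad\cA:=u\cn+\frac c\ep\cL=u\cn+\Big(\frac1\ep+g\Big)\cL .
\ee
We have $\sigma=\rho+O_m(\ep)$ and $|\nabla g|\le CK$. Also $g=\kappa\sigma+\ep\sigma^2\gamma(\ep\sigma)$, with $\kappa=p''(1)/2$ and a fixed smooth function $\gamma$.

Let $Z:=\ep\pt$ and $V_k=(\sigma_k,u_k):=Z^kV$. The field $u_k$ is tangent for $k<m$. As in \cite{Sch86,Ch10}, we estimate time derivatives and recover space derivatives from the equation. The first lemma reduces \eqref{apQ} to an $L^2$ estimate for $V_m$, and the second provides that estimate.

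\begin{lemma}\label{lem:Z}
Under \eqref{H}, for $1\le k\le m$,
\be\label{Vk}
V_k=(-\cL)^kU^Q+O_{m-k}(\ep),\qquad Z^kg=\kappa\sigma_k+O_{m-k}(\ep).
\ee
Moreover $\|u_m^P\|_0\le C_M\ep$ and
\be\label{equiv}
\|V_m\|_0\le C\|U^Q\|_m+C_M\ep,\qquad\|U^Q\|_m\le C\|V_m\|_0+C_M\ep .
\ee
\end{lemma}
\begin{proof}
Suppose that $\|V_j\|_{m-j}\le C_M$ for $j\le k$, as is the case for $k=0$. The chain rule and \eqref{prod} give $Z^jg=\kappa\sigma_j+O_{m-j}(\ep)$ for $j\le k$. If $k<m$, they also give $\|Z^k(u\cn V+g\cL V)\|_{m-k-1}\le C_M$, so that \eqref{sym} implies
\be\label{step}
V_{k+1}=-\cL V_k+O_{m-k-1}(\ep).
\ee
This closes the induction. Since $\cL V=\cL U^Q+O_{m-1}(\ep)$, we obtain \eqref{Vk} and the first bound in \eqref{equiv}. The velocity component of $\cL^mU^Q$ is a gradient, so $u_m^P=O_0(\ep)$.

For $0\le k<m$, Proposition \ref{prop:ell} and \eqref{step} give
\[\|\cQ V_k\|_{m-k}\le C\|\cQ\cL V_k\|_{m-k-1}\le C\|\cQ V_{k+1}\|_{m-k-1}+C_M\ep .\]
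Chain these inequalities and use $\cQ V=U^Q+O_m(\ep)$.
\end{proof}

\begin{lemma}\label{lem:energy}
Assume \eqref{H} and write $v=u^P$. Let $Y=(r,y)\in C_tH^1\cap C^1_tL^2$, with $y$ tangent, solve
\be\label{lin}
\pt Y+\cA Y+(0,y\cn v)=G .
\ee
Then $\cE[Y]:=\frac12\|Y\|_0^2+\ep\int_\Omega r\,v\cdot y^Q\,dx$ satisfies
\[
\frac d{dt}\cE[Y]\le\Big(CK\|Y\|_0+\|G\|_0+C_M\big(\|y^P\|_0+\ep\|Y\|_0+\ep\|G\|_0\big)\Big)\|Y\|_0 .
\]
\end{lemma}
\begin{proof}
Put $z=y^Q$, which is a tangent gradient, and $J:=\int(z\cn v)\cdot z$. Since $Y\cdot\cL Y=\nc(ry)$ and $\nc u=\nc u^Q$,
\begin{align*}
\frac12\frac d{dt}\|Y\|_0^2&=\frac12\int(\nc u^Q)|Y|^2+\int r\,y\cn g-\int(y\cn v)\cdot y+\langle G,Y\rangle\\
&\le-J+\big(CK\|Y\|_0+\|G\|_0+C_M\|y^P\|_0\big)\|Y\|_0 .
\end{align*}
We show that the correction term in $\cE$ cancels $J$.

Apply $\cQ$ to the velocity equation in \eqref{lin}. Use Proposition \ref{prop:comm} and the identity $\cQ(\frac c\ep\nabla r)=\frac c\ep\nabla r+\cP(r\nabla g)$. Together with the density equation, this gives
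\[
(\pt+u\cn)r+\frac c\ep\nc z=R_1,\qquad(\pt+u\cn)z+\frac c\ep\nabla r=R_2,
\]
with $\|R_i\|_0\le\|G\|_0+C_M\|Y\|_0$. Both $\nc u$ and $(\pt+u\cn)v$ are bounded by $C_M$ in $H^{m-1}\subset L^\infty$. Write $\simeq$ for equality up to $C_M\ep(\|Y\|_0+\|G\|_0)\|Y\|_0$. Using $z\cn z=\frac12\nabla|z|^2$, we find
\begin{align*}
\ep\frac d{dt}\int r\,v\cdot z&=\ep\int(\pt+u\cn+\nc u)(r\,v\cdot z)\\
&\simeq-\int(\nc z)\,cv\cdot z-\frac12\int cv\cn(r^2)\\
&=\int\big(z\cn(cv)\big)\cdot z+\frac12\int cv\cn(|z|^2-r^2)\\
&=\int\big(z\cn(cv)\big)\cdot z-\frac12\int(v\cn c)(|z|^2-r^2)\ \simeq\ J .
\end{align*}
No boundary terms appear, because $u$, $z$ and $v$ are tangent. The last step uses $\|c-1\|_\Lip\le C_M\ep$. Adding the two computations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
By the Leibniz rule, $(\pt+\cA)V_k=F_k$, where
\[
F_k:=-\sum_{j=1}^k\binom kj\big(u_j\cn V_{k-j}+(Z^jg)\,\cL V_{k-j}\big).
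\]
Set $G:=F_m+(0,u_m\cn u^P)$. The added term changes $V$ into $(\sigma,u^Q)=U^Q+O_m(\ep)$ in the summand $j=m$. By \eqref{Vk} and \eqref{prod}, $G$ is then, up to $O_0(\ep)$, a fixed linear combination of products of components of $\pa^\alpha U^Q$ and $\pa^\beta U^Q$, with $|\alpha|,|\beta|\ge1$ and $|\alpha|+|\beta|=m+1$. So \eqref{moser} and \eqref{equiv} give
\be\label{G}
\|G\|_0\le CK\|V_m\|_0+C_M\ep .
\ee

The pair $V_m$ solves \eqref{lin} with this $G$, but it lies only in $C_tL^2$. We therefore apply Lemma \ref{lem:energy} to $Y^h(t):=\frac\ep h(V_{m-1}(t+h)-V_{m-1}(t))$, which has the required regularity and boundary condition. It satisfies
\[
(\pt+\cA)Y^h=\frac\ep h\big(F_{m-1}(t+h)-F_{m-1}(t)\big)-\frac\ep h\big(\cA(t+h)-\cA(t)\big)V_{m-1}(t+h).
\]
Here $F_{m-1}\in C^1_tL^2$ by \eqref{prod}, and $u,g\in C^1_tL^\infty$. As $h\to0^+$ with $\ep$ fixed, the right side tends to $F_m$ and $Y^h$ tends to $V_m$, in $L^2$ and locally uniformly on $[0,T)$. Thus the time-integrated inequality of Lemma \ref{lem:energy} holds for $V_m$.

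By Lemma \ref{lem:Z}, $\|u_m^P\|_0\le C_M\ep$ and $|\cE[V_m]-\frac12\|V_m\|_0^2|\le C_M\ep$. With \eqref{G} we arrive at
\[
\|V_m(t)\|_0^2\le\|V_m(0)\|_0^2+C_M(1+T)\ep+C\int_0^tK\|V_m\|_0^2\,dt' .
\]
Gronwall's inequality and \eqref{equiv} prove \eqref{apQ}.

For \eqref{apP}, note from \eqref{slow} that $\|\pt u^P\|_0\le C\|u\|_\Lip\|u\|_0$, and that $\zeta=\cK u$ solves \eqref{vort} with $b=u$ and $f=0$. For $|\gamma|\le m-1$, \eqref{moser} gives $\|(\pt+u\cn)\pa^\gamma\zeta\|_0\le C\|u\|_\Lip\|u\|_m$. Conclude by \eqref{transport} and \eqref{divcurl}.
\end{proof}

We can now prove the existence and convergence statements of the main theorem.

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:Z} at $t=0$ to the local solutions. For $0\le k<m$, the pair $V_k(0)$ has tangent velocity and converges weakly in $H^1$ to $(-\cL)^kU_0$. So Proposition \ref{prop:group} applies to $U_0$, and $e^{-\tau\cL}U_0^Q$ is bounded in $H^m$ uniformly in $\tau$.

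Let $C_S$ be such that $\|f\|_\Lip\le C_S\|f\|_m$, and put $c_*:=1/(3C_SC_0^2)$. Choose constants $A'$ and $L$ as follows.
\begin{itemize}
\item[(a)] If $\Omega$ is non-resonant, let $A'=A+1$ and $L=1+\sup_\tau\|e^{-\tau\cL}U_0^Q\|_\Lip$.
\item[(b)] Otherwise $AT<c_*$. Take $A<A'<c_*/T$ and $L=3C_SC_0A'$, so that $C_0LT<1$.
\end{itemize}
With $R:=\sup_\ep\|(u_0^\ep)^P\|_m$, define in turn
\begin{align*}
M_Q&:=C_0A'e^{C_0LT},&L'&:=L+1+\max_{[0,T]}\|\vv\|_\Lip,\\
M_1&:=(C_0R+M_Q)e^{C_0L'T},&M&:=M_1+1+\max_{[0,T]}\|\vv\|_m .
\end{align*}
These constants are fixed before $\ep$ is chosen. From now on $\ep$ is small in terms of them. In particular, the first bracket in \eqref{apQ} is at most $A'$, and $\|U_0^\ep\|_m<M$.

Let $T_\ep$ be the supremum of the times $t\le T$ such that the solution exists on $[0,t]$ with $\|U\|_m\le M$. By local existence and continuation, $T_\ep>0$, the solution extends beyond $T_\ep$, and \eqref{H} holds on $[0,T_\ep]$.

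We claim that $K\le L$ on $[0,T_\ep]$. In case (a), this follows for small $\ep$ from Theorem \ref{thm:fast} and interpolation. In case (b), we have $K(0)<L$, and as long as $K\le L$, estimate \eqref{apQ} gives $K\le eC_SC_0A'<L$. The claim follows by continuity.

In both cases \eqref{apQ} now gives $\|U^Q\|_m\le M_Q$ on $[0,T_\ep]$. Since $(u_0^\ep)^P\to u_0^P$ in $H^{m-1}$, Theorem \ref{thm:slow} and interpolation give $\|u^P-\vv\|_\Lip\le1$ for small $\ep$. Hence $\|u\|_\Lip\le L'$. Then \eqref{apP} and Gronwall's inequality give
\[\|U\|_m\le\|u^P\|_m+M_Q\le M_1<M\qquad\text{on }[0,T_\ep].\]
Therefore $T_\ep=T$. Theorem \ref{thm:slow} yields \eqref{rate} and the bound on $\int_0^tU^Q$. Theorem \ref{thm:fast} and interpolation yield \eqref{acoustic}.
\end{proof}

\begin{remark}\label{rem:time}
Suppose that $T_E<\infty$ and that $\|U\|_m\le M$ on $[0,T_E)$ along a sequence $\ep\to0$. For each $t<T_E$, Theorem \ref{thm:slow} gives $u^P(t)\to\vv(t)$, so $\|\vv(t)\|_m\le CM$. This contradicts the maximality of $T_E$. In a non-resonant domain, $T_E$ is thus exactly the supremum of the times of uniform regularity.
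\end{remark}

\section{Genericity of Non-Resonant Domains}\label{sec:generic}
Fix a domain $\Omega_0$. The smooth embeddings $\Phi:\overline\Omega_0\to\mR^d$ form an open subset $\mathbf X$ of the Fr\'echet space $C^\infty(\overline\Omega_0;\mR^d)$, and hence a Baire space. By the min-max principle, each $\lambda_j(\Phi(\Omega_0))$ is continuous on $\mathbf X$.

\begin{theorem}\label{thm:generic}
The set of $\Phi\in\mathbf X$ for which $\Phi(\Omega_0)$ satisfies \eqref{NR} is a dense $G_\delta$.
\end{theorem}

We recall the classical perturbation formulas \cite{Hen,MP}. Let $\Omega=\Phi(\Omega_0)$ and $\Gamma=\pa\Omega$. Given $w\in C^\infty(\Gamma)$, take a smooth field $X$ with $X=w\nm$ on $\Gamma$, and let $\Omega_\tau=(\mathrm{id}+\tau X)(\Omega)$. A Neumann eigenvalue $\mu>0$ with orthonormal eigenbasis $\varphi_1,\dots,\varphi_n$ continues into $n$ analytic branches. Their derivatives at $\tau=0$ are the eigenvalues of the matrix
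\be\label{hadamard}
\int_\Gamma w\,(\nabla\varphi_a\cdot\nabla\varphi_b-\mu\varphi_a\varphi_b)\,dS,\qquad1\le a,b\le n .
\ee
If $\mu$ is simple, an eigenfunction $\psi$ can be chosen to depend smoothly on $\tau$. Its derivative $\psi'$ at fixed $x$ is smooth on $\overline\Omega$ and solves
\be\label{shape}
(\Delta+\mu)\psi'=-\mu'\psi\ \text{ in }\Omega,\qquad\pa_\nm\psi'=\operatorname{div}_\Gamma(w\nabla\psi)+\mu w\psi\ \text{ on }\Gamma .
\ee
Note that $\nabla\psi$ is tangent on $\Gamma$. By unique continuation from Cauchy data, the set where a Neumann eigenfunction is nonzero is open and dense in $\Gamma$.

By Baire's theorem, Theorem \ref{thm:generic} follows from the next two lemmas. The first is known \cite{Hen}, and we include a short proof.

\begin{lemma}\label{lem:simple}
For each $N$, the set where $\lambda_1,\dots,\lambda_N$ are simple is open and dense in $\mathbf X$.
\end{lemma}
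\begin{proof}
Openness follows from continuity. In a given nonempty open set, choose $\Phi$ to minimize the sum of the multiplicities of $\lambda_1,\dots,\lambda_N$. Multiplicities do not increase under small perturbations, so none of these eigenvalues can split. If one of them is multiple, the matrix \eqref{hadamard} is therefore scalar for every $w$, and
\[\nabla\varphi_1\cdot\nabla\varphi_2=\mu\varphi_1\varphi_2\quad\text{on }\Gamma .\]
The maximum of $|\varphi_1\varphi_2|$ over $\Gamma$ is positive, and $\varphi_1\nabla\varphi_2=-\varphi_2\nabla\varphi_1$ where it is attained. At that point
\[0<\mu(\varphi_1\varphi_2)^2=\varphi_1\varphi_2\,\nabla\varphi_1\cdot\nabla\varphi_2=-\varphi_2^2|\nabla\varphi_1|^2,\]
which is impossible.
\end{proof}

\begin{lemma}\label{lem:triad}
For $j,k,l\ge1$, the closed set where $\lambda_j+\lambda_k=\lambda_l$ has empty interior in $\mathbf X$.
\end{lemma}
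\begin{proof}
Suppose that the relation holds on a nonempty open set $\mathcal O$. By Lemma \ref{lem:simple} we may assume that these eigenvalues are simple throughout $\mathcal O$. The case $j=k$ is allowed. Put $(\eta_1,\eta_2,\eta_3)=(1,1,-1)$ and
\[
(\nu_1,\nu_2,\nu_3)=(\lambda_j,\lambda_k,\lambda_l),\qquad
(\psi_1,\psi_2,\psi_3)=\Big(\frac{\phi_j}{\sqrt{\lambda_j}},\frac{\phi_k}{\sqrt{\lambda_k}},\frac{\phi_l}{\sqrt{\lambda_l}}\Big).
\]

\emph{Step 1: first variation.} Differentiate $\sum\eta_i\nu_i=0$ using \eqref{hadamard}. Since $w$ is arbitrary,
\be\label{first}
S:=\sum_{i=1}^3\eta_i\big(|\nabla\psi_i|^2-\nu_i^2\psi_i^2\big)=0\quad\text{on }\Gamma,
\ee
for every domain in $\mathcal O$.

\emph{Step 2: second variation.} Fix a domain in $\mathcal O$. In this step constants may depend on the domain and on $j,k,l$, but not on $w$, and $|\cdot|_s$ is the norm of $H^s(\Gamma)$. For smooth $f$ on $\Gamma$, let $h$ solve $(1-\Delta)h=0$ with $\pa_\nm h=f$, and set $\Lambda f:=h|_\Gamma$. The map $\Lambda$ is a classical pseudodifferential operator of order $-1$ with principal symbol $|\zeta|^{-1}$ \cite[Chapter 7]{Tay}. By duality with $H^2$ regularity for the Neumann problem, $\|h\|_0\le C|f|_{-1}$.

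Take for $f$ the boundary datum of $\psi_i'$ in \eqref{shape}, so that $|f|_{-1}\le C|w|_0$. By \eqref{hadamard}, $|\nu_i'|\le C|w|_0$. Differentiating $\int_{\Omega_\tau}\psi_i^2=1/\nu_i$ gives $|\int\psi_i\psi_i'|\le C|w|_0$. Hence $\tilde h:=\psi_i'-h$ satisfies
\[
\pa_\nm\tilde h=0,\qquad\|(\Delta+\nu_i^2)\tilde h\|_0+\Big|\int\tilde h\,\psi_i\Big|\le C|w|_0 .
\]
Since $\nu_i^2$ is simple, $\|\tilde h\|_2\le C|w|_0$. Taking traces, we get
\be\label{trace}
\big|\psi_i'-\Lambda\operatorname{div}_\Gamma(w\nabla\psi_i)\big|_1\le C|w|_0,\qquad|\psi_i'|_0\le C|w|_0 .
\ee

Now differentiate \eqref{first} at the moving boundary point $x+\tau w\nm$:
\[
2\sum_i\eta_i\big(\nabla\psi_i\cdot\nabla_\Gamma\psi_i'-\nu_i^2\psi_i\psi_i'-\nu_i\nu_i'\psi_i^2\big)+w\,\pa_\nm S=0 .
\]
With \eqref{trace}, this shows that the operator
\[w\mapsto\sum_i\eta_i\,\nabla\psi_i\cdot\nabla_\Gamma\Lambda\operatorname{div}_\Gamma(w\nabla\psi_i)\]
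is bounded on $L^2(\Gamma)$. It is a classical pseudodifferential operator of order one, so its principal symbol $-|\zeta|^{-1}\sum_i\eta_i(\nabla\psi_i\cdot\zeta)^2$ vanishes. Sum over an orthonormal basis of tangent vectors $\zeta$ and compare with \eqref{first}. This gives two separate identities on $\Gamma$:
\be\label{second}
|\nabla\psi_3|^2=|\nabla\psi_1|^2+|\nabla\psi_2|^2,\qquad\nu_3^2\psi_3^2=\nu_1^2\psi_1^2+\nu_2^2\psi_2^2 .
\ee

\emph{Step 3: $\psi_3$ is locally constant on $\Gamma$.} Take the tangential gradient of the second identity in \eqref{second}. The Cauchy--Schwarz inequality and \eqref{second} give
\begin{align*}
\nu_3^2|\psi_3||\nabla\psi_3|&\le\Big(\sum_{i\le2}\nu_i^2\psi_i^2\Big)^{1/2}\Big(\sum_{i\le2}\nu_i^2|\nabla\psi_i|^2\Big)^{1/2}\\
&\le\nu_3\max(\nu_1,\nu_2)\,|\psi_3||\nabla\psi_3| .
\end{align*}
But $\nu_3=\nu_1+\nu_2>\max(\nu_1,\nu_2)$, so $\psi_3\nabla\psi_3=0$ on $\Gamma$. Thus $\psi_3$ is constant on each component of $\Gamma$, and $\nabla\psi_3=0$ there. This holds for every domain in $\mathcal O$.

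\emph{Step 4: contradiction.} Differentiate the conclusion of Step 3 in $\tau$. For every $w$, the function $\psi_3'$ is constant on each of the finitely many components of $\Gamma$. By \eqref{shape}, $(\Delta+\nu_3^2)\psi_3'$ is a multiple of $\psi_3$. The functions with these two properties form a finite-dimensional space, because the Dirichlet problem for $\Delta+\nu_3^2$ has a finite-dimensional kernel. On the other hand, \eqref{shape} gives $\pa_\nm\psi_3'=\nu_3^2w\psi_3$. As $w$ varies these functions span an infinite-dimensional space, since $\psi_3\not\equiv0$ on $\Gamma$. This contradiction proves the lemma, and with it Theorem \ref{thm:generic}.
\end{proof}

\end{document}
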